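# Vanishing, boundedness and finite generation of representation homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berest, Khachatryan and Ramadoss extended the coordinate ring $A_V$ of a representation scheme to a graded algebra $A_V^\bullet$, now called representation homology. We determine, over any field, when $A_V^\bullet=A_V$ near a representation $V$. This forces $\operatorname{Ext}^{\ge3}_A(V,V)=0$, and it forces the representation scheme to be a complete intersection of the expected dimension at $V$. No bound on the global dimension of $A$ is assumed. More generally, finite generation of $A_V^\bullet$ forces $\operatorname{Ext}^i_A(V,V)=0$ for large $i$, and for all $i\ge3$ in positive characteristic. We also compute the top degree of $A^\bullet_V$ whenever it is finite.

## 1. Results

Let $k$ be a field, $A$ a finitely generated associative unital $k$-algebra, and $V$ a finite-dimensional vector space. Theorem 1 of [BKR1] constructs a graded commutative algebra $A_V^\bullet$, independent of choices, with $A^0_V=A_V=k[\operatorname{Rep}_V(A)]$. It says nothing about the other degrees. Write $HR_i(A,V)=A_V^{-i}$.

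As in [BFPRW, Li], we allow any finite-dimensional algebra $\Lambda$ in place of $\operatorname{End}V$, and write $HR_*(A,\Lambda)$. In positive characteristic the resolutions must be simplicial (§2).

Fix a homomorphism $\rho:A\to\Lambda$, and let $\mathcal O$ be the local ring of $\operatorname{Rep}_\Lambda(A)$ at $\rho$. Put
$$h=\sup\{i: HR_i(A,\Lambda)_\rho\ne0\},\qquad z=\dim\operatorname{Der}(A,\Lambda),$$
$$e_i=\dim HH^i(A,\Lambda),\qquad \varepsilon=\dim\mathcal O-(z-e_2).$$
Thus $\varepsilon$ is the excess of the dimension over the expected dimension. For $\Lambda=\operatorname{End}V$ we have $e_i=\dim\operatorname{Ext}^i_A(V,V)$.

### What was known

Theorem 1 of [BKR1] is proved in characteristic zero in [BKR2]. The following is known about $h$.

* Berest, Felder and Ramadoss [BFR, §6] proved $h=0$ for formally smooth algebras under a finiteness condition. They related vanishing to the complete intersection property for noncommutative complete intersections, which have Hochschild dimension at most 2. They also proved $h\le\dim V$ for $k[x,y]$.
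* Berest, Ramadoss and Yeung [BRY] deduced upper bounds for the representation homology of groups and spaces from information on the cotangent complex.
* Li [Li] proved $h=0$ for all finitely generated formally smooth algebras and all $\Lambda$. That paper gives a converse for finite-dimensional $A$, using non-matrix coefficients, and asks whether the converse holds for Noetherian $A$.
* Suppose one *already knows* that $e_i=0$ for $i\gg0$. Then $h=0$ implies $e_{\ge3}=0$, by the solution of Quillen's conjecture [AH, Av]. In positive characteristic, Turner's theorem [Tu] gives the same conclusion when the homology is a finite $\mathcal O$-module.

The first three items are in characteristic zero. The hypothesis in the last item cannot be removed for general derived schemes: the ring $k[x,y]/(x,y)^2$ has no higher homology, but its cotangent complex is unbounded. Our main theorem says that this never happens for derived representation schemes.

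### What is new

**Theorem A.** *If $HR_*(A,\Lambda)_\rho$ is a finitely generated $\mathcal O$-algebra, then $e_i=0$ for all $i\gg0$. If also $\operatorname{char}k>0$, then $e_i=0$ for all $i\ge3$.*

The next theorem uses the condition

> **(F)** each $HR_i(A,\Lambda)_\rho$ is a finitely generated $\mathcal O$-module.

This is automatic if $h=0$. It also holds if $A$ is of type $FP_\infty$, meaning that $A$ has a resolution, possibly infinite, by finitely generated free bimodules (Lemma 1). Every $A$ with $A^e=A\otimes A^{\rm op}$ Noetherian is of this type.

**Theorem B.** *Assume (F). Then $0\le\varepsilon\le e_2<\infty$, and the following hold.*

1. *Over any field, $h=0$ if and only if $\varepsilon=0$ and $e_i=0$ for all $i\ge3$. In that case $\mathcal O$ is a complete intersection.*
2. *In positive characteristic, three conditions are equivalent: $h<\infty$; the $\mathcal O$-algebra $HR_*(A,\Lambda)_\rho$ is finitely generated; $e_i=0$ for all $i\geq3$. When they hold, $h=\varepsilon$.*
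3. *In characteristic zero, if $h<\infty$, then $e_i=0$ for $i>2h+2$, and*
$$h=\varepsilon+\sum_{j\ge2}(2j-1)(e_{2j}-e_{2j-1}),\tag{1}$$
$$h-\varepsilon\ \ge\ \sum_{j\ge2}(j-1)e_{2j}\ \ge\ \sum_{j\ge1}2j\,e_{2j+1}.\tag{2}$$
4. *In characteristic zero, let $\Lambda=\operatorname{End}V$, where $V=V_0^{\oplus m}$ as a module and $m\ge2$. Then $h<\infty$ if and only if $e_i=0$ for all odd $i\ge3$ and for all $i\gg0$.*

The bound $2h+2$ and both inequalities in (2) are attained for every even $h\ge2$ (§7). By part 1, for every finitely generated algebra, higher representation homology is nonzero at every $k$-point where the representation scheme is not a complete intersection.

**Corollary C.** *Let $k$ be algebraically closed and $A$ finite-dimensional.*

1. *$HR_{>0}(A,V)=0$ for all $V$ if and only if $A$ is hereditary.*
2. *$HR_*(A,V)$ is bounded for each $V$ if and only if $\operatorname{gldim}A\le2$.*
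3. *If $HR_*(A,V)$ is a finitely generated algebra for each $V$, then $\operatorname{gldim}A<\infty$.*

So matrix coefficients already suffice in Li's criterion for finite-dimensional algebras. We can also say exactly what arbitrary coefficients detect.

**Corollary D.** *Let $k$ be algebraically closed and $A$ of type $FP_\infty$. Then $HR_{>0}(A,\Lambda)=0$ for all $\Lambda$ if and only if $\operatorname{Ext}_A^{\ge2}(V,V)=0$ for all finite-dimensional modules $V$. In particular, Question 1 of [Li] has a negative answer as stated.*

**Method.** The construction of [BKR1] presents the derived coordinate ring $B$ as the abelianization of a cofibrant associative algebra. This makes the loop group of $\operatorname{Spec}B$ at $\rho$ a group of the form $1+E$, with $E$ associative (§4). Finite generation forces the Hopf algebra $\operatorname{Ext}_B(k,k)$ to have finite depth (§3). These two facts are incompatible unless $E$ is small (§5).

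The use of depth comes from [FHJLT, AH]. Section 6 adapts the theory of elliptic Sullivan algebras [Ha, FH] to homological grading over a regular local ring.

## 2. The derived functor over any field

The DG construction of [BKR1] depends on the resolution in characteristic $p$. For example, $k\langle x,y\rangle$ with $|x|=1$, $|y|=2$, $dy=x$ resolves $k$, but $y^p$ is a nonzero homology class in its abelianization. We use the usual simplicial remedy, as in [BRY, BR].

The functor $S\mapsto S\otimes\Lambda$ on associative algebras has a left adjoint $\sqrt[\Lambda]{-}$. On simplicial algebras, $-\otimes\Lambda$ preserves fibrations and weak equivalences, so $\sqrt[\Lambda]{-}$ is left Quillen. Abelianization is left Quillen for the same reason. For a free simplicial resolution $R\to A$, put
$$\widetilde B=\sqrt[\Lambda]{R},\qquad B=\widetilde B_{\rm ab},\qquad HR_*(A,\Lambda)=\pi_*B.$$
This is functorial and independent of $R$, and $\pi_0B=k[\operatorname{Rep}_\Lambda A]$. In characteristic zero it agrees with the DG construction. Indeed, normalization gives Quillen equivalences for both associative and commutative algebras, and it commutes with $-\otimes\Lambda$.

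The point $\rho$ augments $\widetilde B$ and $B$. Write $D_*$ for André–Quillen homology [Q2]. For a $\pi_0B$-module $N$, adjunction identifies derivations $B\to N$ with derivations $R\to N\otimes\Lambda$. Since $A\otimes_R\Omega^1R\otimes_RA$ is a free bimodule resolution of $\Omega^1A$,
$$D_i(B/k;N)=\operatorname{Tor}_i^{A^e}(\Omega^1A,N\otimes\Lambda^*).\tag{3}$$
In particular, $D_0(B/k;k)^*=\operatorname{Der}(A,\Lambda)$ and $D_i(B/k;k)^*=HH^{i+1}(A,\Lambda)$ for $i\ge1$, as in [BKR1, Proposition 1].

Map a polynomial ring in finitely many variables to $B$, surjectively on $\pi_0$, and localize at $\rho$. This gives $P\to B_\rho$, with $P$ regular local of dimension $\nu$ and $\mathcal O=P/J$. Put $c=\operatorname{grade}J=\nu-\dim\mathcal O$.

**Lemma 1.** *If $A$ is of type $FP_\infty$, then (F) holds. If (F) holds, then all $e_i$ are finite, and $B_\rho$ is obtained from $P$ by attaching $\nu-z+e_2=c+\varepsilon$ cells of dimension 1 and $e_{i+1}$ cells of each dimension $i\ge2$.*

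*Proof.* This is the standard minimal model construction. It uses the Hurewicz theorem: if the cone $Z$ of an algebra map $X\to B_\rho$ has no homotopy below degree $i\ge1$, then
$$D_i(B_\rho/X;N)=\pi_iZ\otimes_{\pi_0X}N.$$

Suppose $A$ is of type $FP_\infty$. By (3), each $D_i(B/k;\mathcal O)$ is finitely generated. First attach finitely many 1-cells to kill $J$. At each later stage, the first nonzero homotopy module of the cone is finitely generated, by Hurewicz and transitivity. So finitely many cells of each dimension suffice, which gives (F).

Assuming (F), start again from $P$, and always attach cells along a minimal generating set of the first nonzero homotopy module of the cone. Minimality makes the differential of the cellular complex computing $D_*(B_\rho/P;k)$ zero. The transitivity sequence for $k\to P\to B_\rho$ gives the stated numbers. ∎

Under (F), the ideal $J$ therefore has $c+\varepsilon$ generators, so $\varepsilon\ge0$. Also $\dim\mathcal O\le z$, so $\varepsilon\le e_2$. If $e_{\ge3}=0$, the model is the Koszul complex on these generators. Depth sensitivity of the Koszul complex gives
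$$\text{(F) and }e_{\ge3}=0\quad\Longrightarrow\quad h=\varepsilon.\tag{4}$$

## 3. Finite generation implies finite depth

Throughout §§3–5, assume the hypothesis of Theorem A. In particular, (F) holds.

The suspension of $B$ among augmented simplicial commutative algebras is $\Sigma B=k\otimes^L_Bk$. It is a cogroup in the homotopy category [Q1, I.2], so $H=\pi_*\Sigma B$ is a connected commutative Hopf algebra. It is unchanged by localizing at $\rho$, and it is finite-dimensional in each degree by (F). Its graded dual is the cocommutative Hopf algebra
$$U=H^\vee=\operatorname{Ext}_{B_\rho}(k,k),$$
with the Yoneda product. The antipode identifies left and right $U$-modules.

**Lemma 2.** $\operatorname{Ext}^*_U(k,U)\ne0$. *Equivalently,* $\operatorname{Tor}^U_*(k,U^\vee)\ne0$.

*Proof.* We use a Koszul object, as in [DGI]. Let $\mathcal D$ be the normalized chain algebra of $B_\rho$. It is graded commutative, with Noetherian homology. Choose homogeneous cycles $a_1,\dots,a_s$ generating the ideal $\mathfrak n=\ker(H_*\mathcal D\to k)$. Let $K$ be the tensor product over $\mathcal D$ of the cones of the $a_i$.

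The module $H_*K$ is finitely generated and killed by a power of $\mathfrak n$, so it has finite length. By truncation, $K$ lies in the thick subcategory generated by $k$. Also $K\otimes_{\mathcal D}k$ has zero differential and dimension $2^s$. Hence $K\not\simeq0$, and therefore $\operatorname{RHom}_{\mathcal D}(k,K)\not\simeq0$.

Put $\mathcal U=\operatorname{RHom}_{\mathcal D}(k,k)$ and $K'=\operatorname{RHom}_{\mathcal D}(K,k)$. The natural map
$$\operatorname{RHom}_{\mathcal D}(k,K)\to\operatorname{RHom}_{\mathcal U}(K',\mathcal U)$$
is an equivalence, since it is one when $K$ is replaced by $k$.

The $U$-module $H_*K'$ is finite-dimensional, so it is an iterated extension of shifts of $k$. If $\operatorname{Ext}_U(k,U)=0$, then $\operatorname{Ext}_U(H_*K',U)=0$. An Eilenberg–Moore resolution of $K'$ gives $\operatorname{RHom}_{\mathcal U}(K',\mathcal U)$ a complete exhaustive filtration with this $E_2$-page. That complex would then be acyclic, a contradiction.

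Finally, $\operatorname{Ext}^i_U(k,U)$ is the graded dual of $\operatorname{Tor}_i^U(k,U^\vee)$. ∎

## 4. The structure of $U$

Write $*$ for the free product and $\bar X$ for an augmentation ideal. The next lemma goes back to Berstein [Be]. The last step of the proof is the argument of Loday and Ronco [LR].

**Lemma 3.** *Let $X$ be a connected graded algebra with a coassociative counital algebra map $\Phi:X\to X*X$. Then $X$ is the tensor algebra on a graded subspace $C$ that carries a coassociative map $\delta(x)=\sum x_{(1)}\otimes x_{(2)}$ with*
$$\Phi(x)=x'+x''+\sum x_{(1)}'x_{(2)}''\qquad(x\in C).$$
*The primes denote the two copies of $X$.*

*Proof.* The augmentation ideal of $X*X$ is $\bigoplus_\omega\bar X^{\otimes|\omega|}$, summed over nonempty alternating words $\omega$ in the letters $1,2$. Let $\Phi_\omega$ be the components of $\Phi|_{\bar X}$. Then $\Phi_1=\Phi_2=\mathrm{id}$. Put $\delta=\Phi_{12}$, $\nabla=\Phi_{21}$ and $C=\ker\nabla$.

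Compare components of $(\Phi*1)\Phi=(1*\Phi)\Phi$, indexed by words in $1,2,3$. The words $123$ and $321$ show that $\delta$ and $\nabla$ are coassociative. The words $231,132,312,213$ give
$$(\delta\otimes1)\nabla=\Phi_{121}=(1\otimes\nabla)\delta,\qquad(1\otimes\delta)\nabla=\Phi_{212}=(\nabla\otimes1)\delta.$$
Hence $\delta C\subset C\otimes C$ and $\Phi_{212}C=0$.

If $|\omega|\ge3$, keep one non-initial letter $1$ of $\omega$, change the original $2$'s to $3$, and change the other $1$'s to $2$. The component of the resulting word shows that $\Phi_\omega$ factors through $\Phi_{21}$ or $\Phi_{212}$. So $\Phi_\omega C=0$, which proves the formula.

Multiplicativity of $\Phi$ gives
$$\nabla(xy)=x\otimes y+(x\otimes1)\nabla y+(\nabla x)(1\otimes y).$$
Thus $\nabla$ acts on products of elements of $C$ by deconcatenation. Applying its iterates shows that $T(C)\to X$ is injective.

Each $x\in\bar X$ is killed by some iterate $\nabla^{m}$, for degree reasons. Then $\nabla^{m-1}x\in C^{\otimes m}$. Subtracting its product from $x$ leaves an element killed by $\nabla^{m-1}$. Surjectivity follows by induction. ∎

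Now form the suspension $\Sigma\widetilde B$ among augmented simplicial *associative* algebras. By the word decomposition and the Künneth formula, $\pi_*$ preserves free products. So Lemma 3 applies to $\pi_*\Sigma\widetilde B$ and gives $(C,\delta)$.

Let $C_\bullet$ be the simplicial vector space corresponding to $C$ with zero differential. Choosing representing cycles gives a weak equivalence $T(C_\bullet)\to\Sigma\widetilde B$. For any augmented simplicial algebra $Y$, therefore,
$$[\Sigma\widetilde B,Y]=\operatorname{Hom}_{\rm gr}(C,\pi_*\bar Y),\quad\text{with group law }(f,g)\mapsto f+g+f\star g.\tag{5}$$
Here $\star$ is convolution with respect to $\delta$.

Derived abelianization preserves suspensions and their cogroup structures. Hence $\Sigma B\simeq\operatorname{Sym}(C_\bullet)$. Taking derived indecomposables gives $C_i\cong D_{i-1}(B/k;k)$, so
$$\dim C_i=e_i\qquad(i\ge2).$$

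The algebra $H$ acquires a *weight* grading $H^{(w)}=\pi_*\operatorname{Sym}^w(C_\bullet)$. Let $U=\bigoplus_wU_{(w)}$ be the dual decomposition. The space $\mathfrak p$ of primitives of $U$ is dual to the indecomposables of $H$, so it is also graded by weight.

**Lemma 4.** (a) $U_{(a)}U_{(b)}\subset\bigoplus_{w\ge\max(a,b)}U_{(w)}$.

(b) $[\mathfrak p,U_{(w)}]\subset U_{(w)}$.

(c) *If all weight components of $t\in\mathfrak p$ have weight greater than $w$, then $[t,U_{(w)}]=0$.*

*Proof.* By (5), the coproduct of $H$ is induced by the algebra map extending a simplicial linear map
$$C_\bullet\to(C_\bullet\otimes1)\oplus(1\otimes C_\bullet)\oplus(C_\bullet\otimes C_\bullet).$$
So it sends $H^{(w)}$ into $\bigoplus_{a,b\le w}H^{(a)}\otimes H^{(b)}$. This proves (a).

In the group (5), the conjugate of $f$ by $g$ is $(1+g)\star f\star(1+g)^{-1}$, which is linear in $f$. Apply this to the two inclusions into $\Sigma\widetilde B*\Sigma\widetilde B$, and abelianize. The conjugation map $\Sigma B\to\Sigma B\otimes\Sigma B$ is then represented by the algebra map extending a linear map
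$$C_\bullet\to\operatorname{Sym}(C_\bullet)\otimes C_\bullet.$$
It sends $H^{(w)}$ into $H\otimes H^{(w)}$. Dually, the adjoint action of $U$ preserves $U_{(w)}$. This proves (b).

In (c), the commutator has only weights greater than $w$ by (a), and only weight $w$ by (b). ∎

## 5. Proof of Theorem A

### 5.1. Characteristic zero

Here $H=\operatorname{Sym}(C)$, the free graded commutative algebra. So $\mathfrak p=C^\vee$, and $U$ is its enveloping algebra [MM, §5]. The map $\delta$ makes $E=C^\vee$ a positively graded associative algebra without unit. Since $k\oplus C$ is a subcoalgebra of $H$, the bracket on $\mathfrak p=E$ is the graded commutator.

Suppose $\dim E=\infty$. We show that $\operatorname{Ext}_U(k,U)=0$, contradicting Lemma 2.

**Case 1: $E_{\rm even}$ is infinite-dimensional.** We claim that for every $N$ there is a graded abelian subalgebra $\mathfrak a\subset E_{\rm even}$ of dimension $N$ with the following property. For every $s$, the annihilator of the adjoint module $E^{\otimes s}$ in the polynomial ring $U\mathfrak a$ has height at least $N-2s$.

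Suppose first that some homogeneous even element $a$ is not nilpotent. Take $\mathfrak a=\langle a,a^2,\dots,a^N\rangle$. Let $l_i$ and $r_i$ be left and right multiplication by $a$ on the $i$-th factor of $E^{\otimes s}$. These $2s$ operators commute, and $a^j$ acts as $\sum_i(l_i^j-r_i^j)$. So $U\mathfrak a$ acts through a homomorphism to a polynomial ring in $2s$ variables. The kernel of this homomorphism has height at least $N-2s$.

Otherwise every homogeneous even element is nilpotent, and so is its adjoint operator. Finitely many commuting nilpotent operators on an infinite-dimensional space have an infinite-dimensional common kernel. We can therefore choose, one at a time, $N$ linearly independent commuting homogeneous elements of $E_{\rm even}$. They act nilpotently on $E^{\otimes s}$, so the annihilator has height $N$. This proves the claim.

The Hochschild–Serre spectral sequence of the subalgebra $\mathfrak a$ is
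$$E_1^{s,q}=\operatorname{Ext}^q_{U\mathfrak a}\Big(\textstyle\bigwedge^s(E/\mathfrak a),U\Big)\ \Longrightarrow\ \operatorname{Ext}^{s+q}_U(k,U),$$
with graded exterior powers. The module $\bigwedge^s(E/\mathfrak a)$ is a quotient of $E^{\otimes s}$. For $2s<N$, its annihilator therefore contains a homogeneous regular sequence of length $N-2s$. This sequence is regular on $U$, which is free over $U\mathfrak a$. Hence $E_1^{s,q}=0$ for $q<N-2s$.

It follows that $\operatorname{Ext}^m_U(k,U)=0$ for $2m<N$. Since $N$ is arbitrary, all these groups vanish.

**Case 2: $E_{\rm even}$ is finite-dimensional.** The elements of sufficiently high degree span an infinite-dimensional ideal $I$ concentrated in odd degrees. It is abelian, so $UI$ is an exterior algebra on infinitely many generators. Its socle is zero and $U$ is free over it, so $\operatorname{Hom}_{UI}(k,U)=0$.

Each exterior subalgebra on finitely many of the generators is Frobenius, so $U^\vee$ is free over it. Passing to the union gives $\operatorname{Tor}^{UI}_{>0}(k,U^\vee)=0$. Thus $\operatorname{Ext}_{UI}(k,U)=0$ in all degrees. The Hochschild–Serre spectral sequence of the ideal $I$ gives $\operatorname{Ext}_U(k,U)=0$.

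Hence $\dim E<\infty$, as required.

### 5.2. Characteristic $p>0$

By the Dold–Thom theorem, $\pi_*\operatorname{Sym}(\tilde k[S^m])=H_*(K(\mathbb Z,m);k)$ as an algebra. So $H$ is, as an algebra, a tensor product of such factors, with one factor for each basis element of $C_m$, $m\geq1$. We use two classical facts [Ca, Se].

* The algebra $H_*(K(\mathbb Z,m);k)$ is a tensor product of exterior and divided power algebras. In particular, $p$-th powers of elements of positive degree vanish.
* For $m\ge3$ and $r\ge1$, the following primitive cohomology classes of $K(\mathbb Z,m)$ are nonzero:
$$t_r=\begin{cases}Sq^{2^r}\cdots Sq^4Sq^2\iota_m,&p=2,\\ \mathcal P^{p^{r-1}}\cdots\mathcal P^p\mathcal P^1\iota_m,&p\text{ odd},\ m\text{ even},\\ \beta\,\mathcal P^{p^{r-1}}\cdots\mathcal P^p\mathcal P^1\iota_m,&p\text{ odd},\ m\text{ odd}.\end{cases}$$

The degree of $t_r$ is $b+2p^r$, where $b\in\{m-2,m-1\}$ is positive and independent of $r$. This degree is even when $p$ is odd.

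Since $p$-th powers vanish in $\bar H$, the Hopf algebra $U$ is primitively generated. It is therefore the restricted enveloping algebra of $\mathfrak p$, and it has a Poincaré–Birkhoff–Witt (PBW) basis [MM, Proposition 4.20 and §6].

Suppose $C_m\ne0$ for some $m\ge3$. The space $\mathfrak p$ depends only on the algebra structure of $H$, so a factor $H_*(K(\mathbb Z,m);k)$ gives nonzero elements $t_r\in\mathfrak p$. The simplicial vector space $\operatorname{Sym}^w(\tilde k[S^m])$ has no normalized chains above degree $wm$. So all weights of $t_r$ are at least $|t_r|/m$.

Fix $w$, and let $\mathfrak p_{\le w}$ be the primitives of weight at most $w$. This is a Lie ideal by Lemma 4(b). By Jacobson's formula, the restricted subalgebra $\mathfrak p'$ it generates is spanned by powers $x^{p^s}$ of homogeneous elements $x\in\mathfrak p_{\le w}$. For odd $p$ and odd $x$, only $s=0$ is used. Let $U_w\subset U$ be the restricted enveloping algebra of $\mathfrak p'$. Then $U=\bigcup_wU_w$.

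*For large $r$, the element $t_r$ commutes with $U_w$ and does not lie in $\mathfrak p'$.* The first assertion is Lemma 4(c). For the second, the $p$-adic valuation of $|t_r|=b+2p^r$ is eventually a constant $s_0$. The formula for the coproduct in the proof of Lemma 4 also shows that $U_{(a)}U_{(a')}$ has weights at most $a+a'$. So every element of $\mathfrak p'$ of degree $|t_r|$ has weights at most $p^{s_0}w$, whereas the weights of $t_r$ tend to infinity.

We now show that $\operatorname{Tor}^U(k,U^\vee)=0$. Let $\mathcal F\to k$ be a graded free resolution by right $U$-modules, and let $U$ act on $U^\vee$ by $(uf)(x)=f(xu)$. Any cycle in $\mathcal F\otimes_UU^\vee$ lifts, for some $w$, to a cycle
$$\zeta=\sum_i x_i\otimes f_i\in\mathcal F\otimes_{U_w}U^\vee.$$
Choose $t=t_r$ as above, with $r$ so large that each $f_i$ vanishes in degrees at least $|t|$.

By PBW, $U$ is a free right $U_w$-module on elements $vt^a$, where $0\le a<p$ and the monomials $v$ do not involve $t$. Define a right $U_w$-linear map $\sigma:U\to U$ by
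$$\sigma(v)=0,\qquad\sigma(vt^a)=vt^{a-1}\quad(a\ge1).$$
It has degree $-|t|$. Since $t$ commutes with $U_w$, we have $\sigma(xt)=x$ whenever $|x|<|t|$. Hence $t\cdot(f_i\sigma)=f_i$.

Precomposition with $\sigma$ is $U_w$-linear, so $\sum x_i\otimes f_i\sigma$ is a cycle over $U_w$. Right multiplication by $t$ is a $U_w$-linear endomorphism of the $U_w$-free resolution $\mathcal F$. It lifts the zero map of $k$, so it is null-homotopic. Therefore $\sum x_it\otimes f_i\sigma$ is a boundary. Its image in $\mathcal F\otimes_UU^\vee$ equals the image of $\zeta$.

Thus $\operatorname{Tor}^U(k,U^\vee)=0$, contradicting Lemma 2. So $C_m=0$ for all $m\ge3$, and Theorem A is proved. ∎

## 6. Proof of Theorem B

Part 2 follows from Theorem A and (4). Part 1 follows from parts 2 and 3 together with (4). When $\varepsilon=0$, the ideal $J$ has $c$ generators, so $\mathcal O$ is a complete intersection.

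It remains to prove parts 3 and 4, so let $\operatorname{char}k=0$. Lemma 1 gives a DG model $M=P\otimes\operatorname{Sym}W$ of $B_\rho$, with
$$\dim W_1=c+\varepsilon,\qquad\dim W_i=e_{i+1}\quad(i\ge2).$$
The fibre $F=k\otimes_PM$ has decomposable differential. If $h<\infty$, then $W$ is finite-dimensional by Theorem A, and $H_*F$ is finite-dimensional because $P$ is regular.

**Lemma 5.** *Suppose $h<\infty$. Let $\phi:F\to\bar k[t]$ be a DG algebra map, where $t$ has positive even degree and $dt=0$. Then $\phi(W)=0$.*

*Proof.* Order a homogeneous basis $v_1,\dots,v_s$ of $W$ by degree. We construct DG algebras
$$G_j=\operatorname{Sym}(v_1,\dots,v_j,u_1,\dots,u_j)$$
with homology $k$. Given $G_{j-1}$, choose a homogeneous $\xi_j\in G_{j-1}$ with $d\xi_j=dv_j$, and set $du_j=v_j-\xi_j$. Then $G_j=G_{j-1}\otimes\operatorname{Sym}(u_j,du_j)$ has homology $k$.

We claim that $\xi_j$ lies in the ideal $I=(v_1,\dots,v_{j-1})$ of $G_{j-1}$. Assume this for smaller indices. Then $dI\subset I^2$, and the $du_i$ with $i<j$ form a basis of $I/I^2$ over $\operatorname{Sym}(u_1,\dots,u_{j-1})$, by unitriangularity. Write $\xi_j\equiv g(u)\pmod I$. Since $dv_j\in I^2$, we get
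$$\sum_i du_i\,\partial g/\partial u_i\in I^2.$$
So all partial derivatives of $g$ vanish. As $g$ has positive degree, $g=0$. This proves the claim.

Now $G_s$ is a semifree resolution of $k$ over $F$. Suppose $j$ is minimal with $\phi(v_j)\ne0$. In $\bar k[t^{\pm1}]\otimes_FG_s$, the boundary $du_j=\phi(v_j)$ is a unit. Hence $\bar k[t^{\pm1}]\otimes_F^Lk\simeq0$. But $F$ lies in the thick subcategory generated by $k$, because $H_*F$ is finite-dimensional. This forces $\bar k[t^{\pm1}]\otimes^L_FF\simeq0$, which is false. ∎

### Part 3

Let $x_1,\dots,x_q$ be a basis of $W_{\rm even}$, of degrees $a_1\ge\dots\ge a_q$. Let $y_1,\dots,y_r$ be a basis of $W_{\rm odd}$, of degrees $b_1\ge\dots\ge b_r$. Put $S=P[x_1,\dots,x_q]$. Let $f_i\in S$ be obtained from $dy_i$ by setting all the $y$'s to zero, and let $\bar f_i\in k[x]$ be its reduction.

A nonzero common zero $\lambda$ of the $\bar f_i$ over $\bar k$ would give a DG map $x_i\mapsto\lambda_it^{a_i/2}$, $y_i\mapsto0$, with $|t|=2$. Lemma 5 excludes this. So $k[x]/(\bar f)$ is finite-dimensional. By Nakayama's lemma, $S/(f)$ vanishes in high degrees.

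Let $K=S\otimes\bigwedge(y)$ be the Koszul complex of the $f_i$. Give $x_i$ bidegree $(0,a_i)$ and $y_i$ bidegree $(1,b_i-1)$. The homology of $K$ is killed by $J$ and by a power of $(x)$. Tensoring with the Čech complex on $x_1,\dots,x_q$ therefore gives
$$H_{i,j}(K)\cong H_{i+q,j}(K\otimes_S\mathcal E),\qquad\mathcal E=H^q_{(x)}(S)=(x_1\cdots x_q)^{-1}P[x_1^{-1},\dots,x_q^{-1}].$$
Multiplication, followed by taking the coefficient of $y_1\cdots y_r/(x_1\cdots x_q)$, identifies $K\otimes_S\mathcal E$ with the graded $P$-dual of $K$. With $j_0=\sum(b_i-1)-\sum a_i$, we obtain
$$H_{i,j}(K)\cong H^{r-q-i}\operatorname{Hom}_P(K_{*,\,j_0-j},P).$$

Each $K_{*,l}$ is a nonnegative finite complex of finite free $P$-modules whose homology is killed by $J$. So its dual has no cohomology below degree $c$. For $l=0$, the cohomology in degree $c$ is $\operatorname{Ext}^c_P(\mathcal O,P)\ne0$. For $l<0$ the complex is zero. Setting $i_0=r-q-c$, we conclude that
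$$H_{i,j}(K)=0\ \text{ if }i>i_0\text{ or }j>j_0,\qquad H_{i_0,j_0}(K)\ne0.$$

The differential of $M$ is that of $K$ plus terms that raise the first degree and lower the second. Filtering by the second degree gives a convergent spectral sequence $H(K)\Rightarrow H(M)$. No higher differential can enter or leave the corner $(i_0,j_0)$. Hence
$$h=i_0+j_0=\sum b_i-\sum(a_i+1)-c.$$
Substituting the dimensions of the $W_i$ gives (1).

For (2), fix $i\le q$ and set $x_{i+1}=\dots=x_q=0$. The quotient of $k[x_1,\dots,x_i]$ by the $\bar f_l$ is still finite-dimensional, so at least $i$ of the $\bar f_l$ remain nonzero. They are decomposable, so they have degree at least $2a_i$. Thus $b_i\ge2a_i+1$, and
$$b_i-a_i-1\ \ge\ (b_i-1)/2\ \ge\ a_i\qquad(i\le q).$$
Therefore
$$h-\varepsilon=\sum_{i\le q}(b_i-a_i-1)+\sum_{i>q,\ b_i\ge3}b_i\ \ge\ \sum_i\frac{b_i-1}2\ \ge\ \sum_i a_i.$$
This is (2). It implies $e_i=0$ for $i>2h+2$.

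### Part 4

If the stated vanishing holds, then $W$ is odd and finite-dimensional, so $M$ is a bounded complex.

Conversely, suppose $h<\infty$. Part 3 gives $e_i=0$ for $i\gg0$. Suppose $\operatorname{Ext}^i_A(V_0,V_0)\ne0$ for some odd $i\ge3$. Let $R$ now be an almost free DG resolution of $A$, and represent a nonzero class by a closed derivation $\theta:R\to\operatorname{End}V_0$ of degree $1-i$.

Let $E_{12}$ be the $m\times m$ matrix unit, and let $|t|=i-1$. Since $E_{12}^2=0$,
$$\rho+t\,\theta E_{12}:R\to\operatorname{End}V\otimes k[t]$$
is a DG algebra map. It induces a map $M\to k[t]$, which factors through $F$. Modulo $t^2$ this represents the nonzero tangent class $\theta E_{12}$, so it is nonzero on $W$. This contradicts Lemma 5, and Theorem B is proved. ∎

## 7. The corollaries and sharpness

**Proof of Corollary C.** Let $V_0=A/\operatorname{rad}A$. Then $\operatorname{gldim}A<i$ if and only if $\operatorname{Ext}^i_A(V_0,V_0)=0$. Part 3 follows from Theorem A. The forward implication in part 2 follows from Theorem B(2) or B(4), applied to $V_0\oplus V_0$.

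If $\operatorname{gldim}A\le2$, then (4) gives $h\le e_2\le(\dim A)^2(\dim V)^2$ at every closed point. This proves the reverse implications in parts 1 and 2.

Now suppose that $HR_{>0}(A,V)=0$ for all $V$. Then $\operatorname{gldim}A\le2$, and $\varepsilon=0$ at every point. We use the following observation.

> $(\dagger)$ If $V=S\oplus S'$ and $\operatorname{Ext}^1(V,V)=\operatorname{Ext}^1(S,S')$, then $\operatorname{Ext}^2(V,V)=0$.

Indeed, consider the map $(g,\theta)\mapsto g\cdot(\rho+\theta)$ from the smooth variety $GL(V)\times\operatorname{Der}(A,\operatorname{Hom}_k(S,S'))$ to $\operatorname{Rep}_V(A)$. It is surjective on tangent spaces at $(1,0)$. So $\mathcal O$ is regular, $\dim\mathcal O=z$, and $e_2=\varepsilon=0$.

Let $kQ/I$ be the basic algebra of $A$, with arrow ideal $\mathfrak r$ and $I\subset\mathfrak r^2$. By Lenzing's theorem [Le], every nilpotent element of a finite-dimensional algebra of finite global dimension is a sum of commutators. For an oriented cycle $\gamma$ in $Q$, summing the coefficients of its distinct rotations defines a trace $\tau_\gamma$ on $kQ$ with $\tau_\gamma(\gamma)=1$. By Lenzing's theorem, $\tau_\gamma$ cannot vanish on $I$.

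It follows that $Q$ has no loops. Then $(\dagger)$, with $S'=0$, gives $\operatorname{Ext}^2(S,S)=0$ for every simple module $S$. This group is dual to $1_S\big(I/(I\mathfrak r+\mathfrak rI)\big)1_S$, where $1_S$ is the vertex idempotent [Bo]. So $1_SI1_S\subset\mathfrak r^3$ for every $S$. For a cycle $\gamma$ of length two, $\tau_\gamma$ would therefore vanish on $I$. Hence $Q$ has no such cycles.

Thus $(\dagger)$ applies to any two distinct simple modules, in a suitable order. So $\operatorname{Ext}^2$ vanishes between all simple modules, and $A$ is hereditary. ∎

**Proof of Corollary D.** Assume that higher representation homology vanishes for all $\Lambda$. Let $V$ be a module with invariants $z$ and $e_i$. Theorem B(1) gives $e_{\ge3}=0$.

Regard $\rho$ as a map to $\Lambda=\operatorname{End}V\otimes k[t_1,\dots,t_s]/(t_1,\dots,t_s)^2$. Its invariants become $(s+1)z$ and $(s+1)e_i$. The homomorphisms $\rho+\sum t_j\theta_j$, with $\theta_j\in\operatorname{Der}(A,\operatorname{End}V)$, form an affine space of dimension $sz$. So Theorem B(1) gives
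$$0=\varepsilon\ge(s+1)e_2-z.$$
Taking $s=z$ yields $e_2=0$.

Conversely, every finite-dimensional bimodule has composition factors $\operatorname{Hom}_k(S,S')$ with $S,S'$ simple. The Ext hypothesis therefore gives $HH^{\ge2}(A,\Lambda)=0$ at every closed point, and $h=0$ by (4).

Li's question asks whether this vanishing implies formal smoothness for a finitely generated Noetherian algebra that maps to every $\Lambda$. In characteristic zero, take $A=k\times A_1$, with $A_1$ the Weyl algebra. It satisfies these hypotheses, $A^e$ is Noetherian, and all its finite-dimensional modules are projective. So the vanishing holds. But $A_1$ has Hochschild dimension 2, so $A$ is not formally smooth. ∎

**Sharpness of Theorem B(3).** Let $\operatorname{char}k=0$ and let $m\ge3$ be odd. Let $A'$ be generated by commuting variables $x_1,\dots,x_m$ and commuting variables $y_1,\dots,y_m$, subject to $x_iy_j=-y_jx_i$. This skew polynomial ring is Koszul. Its Yoneda algebra is generated by two exterior algebras $\bigwedge(\xi)$ and $\bigwedge(\eta)$, with $\xi_i\eta_j=\eta_j\xi_i$.

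Let $G$ be generated by the even sign changes of the $x_i$, the even sign changes of the $y_i$, and the swap $x\leftrightarrow y$. Put $A=A'\rtimes G$, and let $V=k$ be the trivial module. Then $A^e$ is Noetherian, and
$$\operatorname{Ext}^*_A(k,k)=\operatorname{Ext}^*_{A'}(k,k)^G=k[u]/(u^3),\qquad u=\xi_1\cdots\xi_m+\eta_1\cdots\eta_m.$$

Here $z=e_2=0$, so $\mathcal O=k$, and the construction in Lemma 1 applies with $P=k$. The minimal model is $k[x]\otimes\bigwedge(y)$, with $|x|=m-1$, $|y|=2m-1$ and $dy=\lambda x^2$.

If $\lambda=0$, there is a DG map $\rho+t\theta_1+t^2\theta_2:R\to k[t]/(t^3)$ with $\theta_1$ representing $u$. Its multiplicativity says that $\theta_1\smile\theta_1$ is a Hochschild coboundary, contrary to $u^2\ne0$. So $\lambda\ne0$, and $HR_*(A,k)_\rho=k[x]/(x^2)$.

Thus $h=m-1$ and $e_{2h+2}=1$, and all three terms in (2) equal $m-1$.
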